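\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\Rz{\mathcal{R}}
\newcommand\Hs{H^1_{\mathrm{s}}}
\newcommand\Hw{H^1_{\omega}}
\newcommand\HR{H^1_{\mathrm{Riesz}}}
\newcommand\hl{\mathfrak{h}^1}
\newcommand\di{\,\mathrm{d}}

\begin{document}

\title[Sharp Hardy space bounds for Riesz transforms]{Sharp Hardy space bounds for Riesz transforms\\ on solvable Lie groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=N\rtimes\RR$ be an $ax+b$ group of any dimension, a Damek--Ricci space, or the extension of a stratified group by its dilations. For $N=\RR^2$, Sj\"ogren and Vallarino proved that the Riesz transforms in the directions of $N$ are bounded on the atomic Hardy space $H^1$, and they left open the case of the remaining transform $\Rz_0$. We show that $\Rz_0$ is unbounded on $H^1$ for all these groups, and that it does not even map $H^1$ into the Riesz--Hardy space. Its exact growth on atoms is determined, in $H^1$ and in a scale of weighted atomic spaces. The other Riesz transforms are always bounded on $H^1$. On $ax+b$ groups and Damek--Ricci spaces, they map the whole Riesz--Hardy space into $H^1$.
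\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $N$ be a stratified Lie group of homogeneous dimension $Q$, and write $D_u$ for its dilation by the factor $e^u$. We work on the group $G=N\rtimes\RR$ with product
$$(x,u)\cdot(x',u')=(x\,D_ux',\,u+u').$$
Its modular function is $\delta(x,u)=e^{-Qu}$, and $\mathrm d\rho=\mathrm dx\di u$ and $\mathrm d\lambda=\delta\di\rho$ are right and left Haar measures. The spaces $L^p$ and their norms $\|\cdot\|_p$ refer to $\rho$.

Fix a basis $Y_1,\dots,Y_n$ of left-invariant vector fields on $N$, homogeneous of degrees $1=d_1\le\dots\le d_n$. The fields
$$X_0=\partial_u,\qquad X_j=e^{d_ju}\,Y_j,\quad j=1,\dots,n,$$
are left-invariant on $G$. We put $\nabla=(X_0,\dots,X_q)$ and $\Delta=-\sum_{j=0}^qX_j^2$, in one of the following two situations.
\begin{itemize}
\item[(E)] \emph{The elliptic case.} Here $q=n$. Either $N=\RR^n$, or $N$ is of Heisenberg type and $X_0,\dots,X_n$ are orthonormal for a constant multiple of the Damek--Ricci metric.
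\item[(S)] \emph{The subelliptic case.} Here $N$ is any nonabelian stratified group, and $Y_1,\dots,Y_q$ span its first layer.
\end{itemize}
The choice $N=\RR^2$, with $a=e^u$, gives the group $\RR^2\rtimes\RR^+$ studied by Sj\"ogren and Vallarino in \cite{SV1,SV2}.

Let $d$ be the left-invariant control distance of $X_0,\dots,X_q$. We write $|g|$ for the distance from $g\in G$ to the identity, and $B_r=\{|g|<r\}$. The Carnot--Carath\'eodory norm on $N$ defined by the $Y_j$ of degree one is denoted by $|x|_N$. Since $G$ has exponential volume growth, large balls are unsuitable as supports of atoms. Following Hebisch and Steger \cite{HS} and Vallarino \cite{V}, one uses the sets below.

\begin{definition}
Let $P_r=B_r$ for $0<r<1$, and
$$P_r=\{|x|_N\le1\}\times[-3r,-r]\qquad\text{for } r\ge1.$$
A Calder\'on--Zygmund set of parameter $r$ is a left translate $P$ of $P_r$. An atom of parameter $r$ is a function $A$ supported in such a set $P$, with $\|A\|_2\le\rho(P)^{-1/2}$ and $\int A\di\rho=0$.
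\end{definition}

We shall keep track of the sizes of the atoms in a decomposition. By a \emph{weight} we mean a nondecreasing function $\omega$ on $(0,\infty)$, equal to $1$ on $(0,1]$, such that $\omega(r)/r$ is nonincreasing.

\begin{definition}
The space $\Hw$ consists of the sums $f=\sum_k\lambda_kA_k$, where $A_k$ is an atom of parameter $r_k$ and $\sum_k|\lambda_k|\,\omega(r_k)<\infty$. The infimum of the last sum is the norm of $f$. For $\omega=1$ we get the atomic Hardy space $H^1$. If only atoms of parameter less than $1$ are allowed, we get a space denoted by $\Hs$.
\end{definition}

These are Banach spaces, and $\Hs\subset\Hw\subset H^1$. The space $\Hs$ is of the type introduced by Carbonaro, Mauceri and Meda \cite{CMM}. For $N=\RR^2$, our $H^1$ is the space of \cite{V,SV2}, as we check in Section \ref{prel}.

The Riesz transforms are $\Rz_j=X_j\Delta^{-1/2}$, $j=0,\dots,q$. We call $\Rz_0$ vertical and the others horizontal. The Riesz--Hardy space $\HR$ consists of those $f\in L^1$ for which
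$$\|f\|_{\HR}=\|f\|_1+\sum_{j=0}^q\|\Rz_jf\|_1<\infty .$$
It contains $H^1$. For $N=\RR^2$, it is shown in \cite[Theorems 1.3 and 1.4]{SV2} that $\HR$ is strictly larger than $H^1$ and that $\Rz_1$ and $\Rz_2$ are bounded on $H^1$. Our first theorem extends the latter result to all the groups above, with a smaller target and, in the elliptic case, a larger domain.

\begin{theorem}\label{t:hor}
Let $1\le j\le q$. Then $\Rz_j$ is bounded from $H^1$ to $\Hs$. In case {\rm(E)}, it is bounded from $\HR$ to $\Hs$, and thus from $\HR$ to $H^1$.
\end{theorem}

The boundedness of $\Rz_0$ on $H^1$ is stated as an open problem in \cite{SV2}. The answer is negative, and the failure can be measured exactly. For $r\ge1$ set
$$\omega^*(r)=\int_1^r\frac{\omega(s)}s\di s+r\int_r^\infty\frac{\omega(s)}{s^2}\di s\ \in[1,\infty].$$

\begin{theorem}\label{t:ver}
For every weight $\omega$ and every $r\ge1$,
$$\sup\big\{\|\Rz_0A\|_{\Hw}:\ A\text{ is an atom of parameter at most }r\big\}\sim\omega^*(r).$$
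In particular, the supremum of $\|\Rz_0A\|_{H^1}$ is comparable to $1+\log r$, and $\Rz_0$ is not bounded on $H^1$.
\end{theorem}

The logarithm is still there when the target is enlarged to $\HR$.

\begin{theorem}\label{t:riesz}
For large $r$, the supremum of $\|\Rz_1\Rz_0A\|_1$ over all atoms of parameter at most $r$ is comparable to $\log r$. There exists $f\in H^1$ such that $\Rz_0f\notin\HR$.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} The operator $\sum_{j=0}^qc_j\Rz_j$ is bounded from $H^1$ to $H^1$ if and only if $c_0=0$. In case {\rm(E)}, this remains true if the domain, the target or both are replaced by $\HR$.

{\rm(ii)} Given two weights, $\Rz_0$ is bounded from $H^1_{\tilde\omega}$ to $\Hw$ if and only if $\omega^*\lesssim\tilde\omega$ on $[1,\infty)$. For $\omega(r)=\max(1,r)^\alpha$ with $0\le\alpha\le1$, it is bounded on $\Hw$ precisely when $0<\alpha<1$.

{\rm(iii)} Every product $\Rz_{j_1}\cdots\Rz_{j_k}$ with $j_k\ne0$ is bounded on $H^1$.
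\end{corollary}

The proof in \cite{SV2} builds an atomic decomposition of $\Rz_1A$ from explicit kernel formulas in dimension three. Ours rests on the relation $[X_0,X_j]=d_jX_j$, which exhibits a horizontal derivative of a function as a combination of derivatives of its gradient. This gives cancellation at unit scale. No such relation exists for $X_0$. Ellipticity is used only to apply the local Riesz characterization of Meda and Veronelli \cite{MeVe}. In case (S) we do not prove the bound on all of $\HR$, but only on its intersection with the local Hardy space; see \eqref{general}.

\bigskip

We now describe the related literature. The $L^p$ theory of the $\Rz_j$ is developed in \cite{HS,Ma} for abelian $N$, in \cite{MaVa,MP} in case (S), and in \cite{LM} for Damek--Ricci spaces. Bounds from atomic Hardy spaces into $L^1$ are proved in \cite{SV1,MaVa,BL}. The Hardy space used in \cite{MaVa} comes from \cite{MOV} and is built on dyadic cubes of $N$, whereas our family of sets is left-invariant, as in \cite{SV2}. The only $H^1$-$H^1$ result on these groups that we know of is that of \cite{SV2}.

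The work closest to Theorem \ref{t:ver} is that of Liu \cite{L}, on homogeneous trees with the canonical flow measure. Using a $BMO$ test function, Liu obtains a logarithmic lower bound for the $H^1$ norm of the vertical Riesz transform on a family of atoms. That paper also constructs a horizontal transform which is bounded on $H^1$. Our test atoms \eqref{Ar} are the continuous counterparts of those in \cite{L}, but we estimate their images by means of the Schr\"odinger operator $-\partial_v^2+e^{2v}$. The link between this operator and the $\Rz_j$ appears in \cite{Ma,MP}. The condition $\omega^*\lesssim\omega$ is the one familiar from the work of Zygmund, Bari and Stechkin on conjugate functions.

\bigskip

Section \ref{prel} collects what we need about atoms and the heat kernel. Theorems \ref{t:hor} and \ref{t:ver} are proved in Sections \ref{s:hor} and \ref{s:ver}, and Theorem \ref{t:riesz} and the corollary in Section \ref{s:riesz}.

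The letters $c$ and $C$ stand for positive constants. We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ when this holds in both directions. Constants never depend on $\omega$ or on the parameters of atoms. The norm of a function which is not in the space considered is $+\infty$.

\section{Atoms and the heat kernel}\label{prel}

The measure $\rho(B_r)$ grows at most exponentially, and $\rho(B_r)\sim r^\nu$ for $r\lesssim1$, where $\nu$ is the local dimension. Moreover,
\begin{equation}\label{geom}
|(x,u)|\lesssim1+|u|+\log(1+|x|_N),\qquad B_r\subset\{|x|_N\le Ce^r\}\times[-r,r].
\end{equation}
For the inequality, write $(x,u)=(0,v)(D_{-v}x,0)(0,u-v)$ with $e^v=1+|x|_N$. For the inclusion, write a point of $B_r$ as a product of at most $r+1$ points of $B_1$. It follows that for all $r>0$
\begin{equation}\label{enlarge}
P_r\subset B_{Cr}\qquad\text{and}\qquad\rho(P_rB_r)\lesssim\rho(P_r).
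\end{equation}
We fix a smooth partition of unity $(\psi_k)$ subordinate to a covering of $G$ by unit balls $g_kB_1$ with bounded overlap. The left-invariant derivatives of the $\psi_k$ are bounded uniformly in $k$.

\begin{lemma}\label{l:atoms}
Let $K\ge1$ and $c>0$ be fixed, and let $b\in L^1$ have integral $0$.
\begin{itemize}
\item[(a)] If $b$ is supported in a ball $B$ of radius at most $K$, then $\|b\|_{\Hs}\lesssim\rho(B)^{1/2}\|b\|_2$.
\item[(b)] If $r\ge1$ and $b$ is supported in $\{|x|_N\le K\}\times[-Kr,-r/K]$, then $\|b\|_{\Hw}\lesssim\omega(r)\,r^{1/2}\|b\|_2$.
\item[(c)] If $|b(g)|\le e^{-c|g|^2}$ for all $g$, then $\|b\|_{\Hs}\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we may assume that the radius is at least $1$. In (b) we may assume that $r\ge K$, since otherwise (a) applies. The support is then covered by a chain of boundedly many Calder\'on--Zygmund sets $E_1,\dots,E_m$, repetitions allowed, with $\rho(E_i\cap E_{i+1})\sim\rho(E_i)\sim\rho(E_1)$. Indeed, one takes balls of radius $1/2$ in (a), and sets $(z,0)P_s$ with $s\sim r$ in (b). Split $b$ into disjointly supported pieces $b_i$ carried by the $E_i$. Let $\theta_i$ be the multiple of $\chi_{E_i\cap E_{i+1}}$ which has the same integral as $b_1+\dots+b_i$, and let $\theta_0=\theta_m=0$. Then $b=\sum_i(b_i+\theta_{i-1}-\theta_i)$ is the required decomposition.

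For (c), let $\theta=\chi_{B_1}/\rho(B_1)$. Joining $g_kB_1$ to $B_1$ by a chain of unit balls and using (a), we get
$$\Big\|\psi_kb-\theta\int\psi_kb\di\rho\Big\|_{\Hs}\lesssim(1+|g_k|)\,\rho(g_kB_1)\sup_{g_kB_1}|b|.$$
The right-hand side is summable in $k$, and the functions on the left add up to $b$.
\end{proof}

When $N=\RR^2$, each $P_r$ lies in a parallelepiped from \cite[Definition 1.1]{SV2} of comparable measure. Conversely, each of those parallelepipeds lies in a left translate of a set as in (a) or (b), of comparable measure. So the two definitions of $H^1$ agree.

The normalized left translation $L_yb(g)=\delta(y)\,b(y^{-1}g)$ is an isometry of $L^1$, and it maps atoms to atoms of the same parameter. Convolution is given by
$$f*b=\int f(\cdot\,y^{-1})\,b(y)\di\rho(y)=\int f(y)\,L_yb\di\rho(y).$$
By Lemma \ref{l:atoms}(a), applied to $L_yA-A$ for an atom $A$, the $L_y$ act strongly continuously on $\Hs$ and $\Hw$. Hence
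\begin{equation}\label{module}
\|f*b\|_{\Hs}\le\|f\|_1\|b\|_{\Hs},\qquad\|f*b\|_{\Hw}\le\|f\|_1\|b\|_{\Hw}.
\end{equation}

We have $e^{-t\Delta}f=f*h_t$, where $h_t\di\rho$ is a symmetric probability measure. Two known estimates will be used. The first is
\begin{equation}\label{grad}
\int|\nabla h_t(g)|\,e^{|g|/\sqrt t}\di\rho(g)\lesssim t^{-1/2},\qquad t>0.
\end{equation}
This is \cite[Proposition 3.5]{MaVa} for abelian $N$ and in case (S), and it follows from \cite[Theorem 1.2]{LM} for Damek--Ricci spaces. The second holds for sub-Laplacians on all connected Lie groups (see \cite{ER} and \cite[Proposition 3.1]{MaVa}): for $l\ge0$ and $0\le j_1,\dots,j_l\le q$,
\begin{equation}\label{gauss}
|X_{j_1}\cdots X_{j_l}h_t(g)|\lesssim t^{-(\nu+l)/2}\,e^{Ct}\,e^{-c|g|^2/t},\qquad t>0,
\end{equation}
with constants depending on $l$.

Next we specify the action of $\Rz_j$ on $L^1$. Put
$$U_T=\frac1{\sqrt\pi}\int_0^Te^{-t\Delta}\,\frac{\mathrm dt}{\sqrt t},\qquad 0<T<\infty,$$
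and let $\mathcal V$ be the space with norm $\operatorname{ess\,sup}_u\int_N|f(x,u)|\di x$. Right translations are isometries of $\mathcal V$, so $\|f*b\|_{\mathcal V}\le\|f\|_{\mathcal V}\|b\|_1$. Since $\int_Nh_t(x,u)\di x$ is the Gauss kernel on the line, we also have $\|f*h_t\|_{\mathcal V}\lesssim t^{-1/2}\|f\|_1$. With \eqref{grad}, this gives
$$\|X_je^{-t\Delta}f\|_{\mathcal V}=\|f*h_{t/2}*X_jh_{t/2}\|_{\mathcal V}\lesssim t^{-1}\|f\|_1.$$
Thus $\Rz_jf=\lim_{T\to\infty}X_jU_Tf$ defines a continuous operator from $L^1$ into the space of distributions, and
\begin{equation}\label{tail}
\|\Rz_jf-X_jU_Tf\|_{\mathcal V}\lesssim T^{-1/2}\|f\|_1.
\end{equation}
By this continuity, $\Rz_j$ and $X_jU_T$ may be applied term by term to atomic decompositions.

One could instead define $\HR$ through the weak type $(1,1)$ extension $\tilde\Rz_j$, but this produces no further functions. Indeed, let $f$ and $\tilde\Rz_jf$ be in $L^1$, and let $\eta\in C_c^\infty(G)$. Approximation by Riemann sums gives $\tilde\Rz_j(\eta*f)=\eta*\tilde\Rz_jf$, and approximation of $f$ by test functions gives $\tilde\Rz_j(\eta*f)=\eta*\Rz_jf$. So $\tilde\Rz_jf=\Rz_jf$.

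The following lemma is proved by the usual argument from \cite{HS,V}.

\begin{lemma}\label{l:heat}
If $A$ is an atom of parameter $r$, then for all $t,T>0$
$$\|e^{-t\Delta}A\|_1+\sqrt t\,\|\nabla e^{-t\Delta}A\|_1\lesssim r/\sqrt t\qquad\text{and}\qquad\|\nabla U_TA\|_1\lesssim1.$$
In particular, $H^1$ is continuously embedded in $\HR$.
\end{lemma}

\begin{proof}
We may assume that $A$ is supported in $P_r$. By the symmetry of $h_t\di\rho$,
$$\|L_yh_t-h_t\|_1=\|h_t(\cdot\,y)-h_t\|_1\le|y|\,\|\nabla h_t\|_1\lesssim|y|/\sqrt t.$$
Since $A$ has integral $0$, this and \eqref{enlarge} give the bound for $e^{-t\Delta}A$. The bound for its gradient follows from $\nabla e^{-t\Delta}A=A*h_{t/2}*\nabla h_{t/2}$.

The operator $\nabla U_T$ is a contraction on $L^2$, so the integral of $|\nabla U_TA|$ over $P_rB_r$ is bounded, by \eqref{enlarge}. By \eqref{grad} and the first part, the integral over the complement is at most a constant times
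$$\int_0^{r^2}e^{-r/\sqrt t}\,\frac{\mathrm dt}t+\int_{r^2}^\infty r\,t^{-3/2}\di t\lesssim1.$$
Finally, the first part shows that $\nabla U_TA$ converges in $L^1$ as $T\to\infty$.
\end{proof}

The local Hardy space $\hl$ is defined like $\Hs$, except that one also admits as atoms all functions $A$ supported in a unit ball $B$ with $\|A\|_2\le\rho(B)^{-1/2}$. Then $H^1\subset\hl$ continuously. To see this, cover $P_r$, $r\ge1$, by unit balls centred in $P_r$ with bounded overlap, and use the Cauchy--Schwarz inequality and \eqref{enlarge}.

\begin{lemma}\label{l:local}
For $0\le j\le q$, the operator $X_jU_1$ is bounded from $\hl$ to $\Hs$.
\end{lemma}

\begin{proof}
Let $R(g,y)$ be the integral kernel of $X_jU_1$. For $y\in B_1$ and $d=d(g,y)$, \eqref{gauss} implies
$$|R(g,y)|+d\,|\nabla_yR(g,y)|\lesssim d^{-\nu}e^{-cd^2}.$$
For the second term, one writes $h_t=h_{t/2}*h_{t/2}$ and uses the symmetry of the heat kernel to put one derivative on each factor.

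Take an atom $A$ of $\hl$ associated with $B_r$, $r\le1$, and let $M=X_jU_1A$. Then
$$\|M\|_2\lesssim r^{-\nu/2},\qquad|M(g)|\lesssim r\,|g|^{-\nu-1}e^{-c|g|^2}\quad\text{for }|g|\ge2r.$$
Also $\int M\di\rho=0$, since $M$ is an integrable derivative of an integrable function. Let $M_i$ be obtained by restricting $M$ to $B_{2^ir}$ and subtracting its mean value there. Choose $m$ with $1<2^mr\le2$, and write
$$M=M_1+\sum_{i=1}^{m-1}(M_{i+1}-M_i)+(M-M_m).$$
The integral of $M$ over $B_{2^ir}$ is $O(2^{-i})$. So Lemma \ref{l:atoms}(a) gives $\|M_1\|_{\Hs}\lesssim1$ and $\|M_{i+1}-M_i\|_{\Hs}\lesssim2^{-i}$. Lemma \ref{l:atoms}(c) applies to the last term.
\end{proof}

\section{Proof of Theorem \ref{t:hor}}\label{s:hor}

The proof has three steps. We set $\epsilon_0=1$, and $\epsilon_j=0$ for $j\ge1$. Let $\mathcal G$ be the space of smooth functions $\eta$ on $G$ such that $\eta$ and each of its left-invariant derivatives is $O(e^{-c|g|^2})$ for some $c>0$. By \eqref{gauss}, $h_1\in\mathcal G$. By \eqref{geom}, $\mathcal G$ is preserved by differential operators whose coefficients are polynomials in $x$ and $e^{\pm u}$.

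\bigskip

\noindent{\bf Step 1.} We construct differential operators $S_{ij}$, $0\le i,j\le q$, with the following properties. They map $\mathcal G$ into itself, $\int S_{ij}\eta\di\rho=0$ for $\eta\in\mathcal G$, the coefficients of $S_{i0}$ do not depend on $u$, and
\begin{equation}\label{key}
X_j(F*\eta)=\epsilon_j\,(X_0F)*\eta+\sum_{i=0}^q(X_iF)*S_{ij}\eta .
\end{equation}
Here $\eta\in\mathcal G$, and $F$ is any function in $L^1$ with $X_0F,\dots,X_qF\in L^1+\mathcal V$.

For $0\le i\le n$, let $Z_i\eta=\frac{\mathrm d}{\mathrm ds}L_{\exp(-sX_i)}\eta\big|_{s=0}$. If $i\ge1$, then $Z_i$ is the right-invariant field on $N$ corresponding to $Y_i$. Further, $Z_0=\partial_u+Q+E$, where the vector field $E$ generates the dilations of $N$. For $\eta\in\mathcal G$ and $0\le i\le q$ we have
\begin{equation}\label{parts}
\int Z_i\eta\di\rho=0\qquad\text{and}\qquad F*Z_i\eta=(X_iF)*\eta.
\end{equation}
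The first equality holds because $L_y$ preserves integrals. The second is an integration by parts if $\eta$ has compact support, and the general case follows by writing $\eta=\sum_k\psi_k\eta$.

The fields $Y_j$ and $E$ are combinations of $Z_1,\dots,Z_n$ with polynomial coefficients. The $Y_j$ and $Z_1,\dots,Z_n$ have divergence $0$, and $E$ has divergence $Q$. In divergence form, we therefore have
\begin{equation}\label{XZ}
X_j\eta=\epsilon_jZ_0\eta+\sum_{k=1}^nZ_k\big(e^{d_ju}p_{jk}\,\eta\big),\qquad0\le j\le q,
\end{equation}
where $d_0=0$ and the $p_{jk}$ are polynomials on $N$.

For $1\le k\le q$, homogeneity gives
$$d_kZ_k=Z_kZ_0-Z_0Z_k.$$
For $k>q$, the field $Z_k$ is a linear combination of iterated commutators of $Z_1,\dots,Z_q$. In both cases $Z_k=\sum_{i=0}^qZ_iW_{ik}$, where $W_{ik}$ is a noncommutative polynomial in $Z_0,\dots,Z_q$ \emph{without constant term}. Define
$$S_{ij}\eta=\sum_{k=1}^nW_{ik}\big(e^{d_ju}p_{jk}\,\eta\big).$$
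Since $X_j(F*\eta)=F*X_j\eta$, all the stated properties follow from \eqref{parts} and \eqref{XZ}.

\bigskip

\noindent{\bf Step 2.} Let $f\in\HR$ and $T>1$. The semigroup property gives
$$U_Tf=U_1f-f_T*h_1+(U_Tf)*h_1,$$
where
$$f_T=\frac1{\sqrt\pi}\int_0^T\Big(\frac1{\sqrt t}-\frac{\chi_{(0,T-1)}(t)}{\sqrt{t+1}}\Big)\,e^{-t\Delta}f\di t.$$
As $T\to\infty$, $f_T$ converges in $L^1$ to a function $f_\infty$ with $\|f_\infty\|_1\lesssim\|f\|_1$. By \eqref{tail}, $X_iU_Tf$ lies in $L^1+\mathcal V$ and converges to $\Rz_if$ in that space. We apply $X_j$, use \eqref{key} with $F=U_Tf$ and $\eta=h_1$, and let $T\to\infty$. The result is
$$\Rz_jf=X_jU_1f-f_\infty*X_jh_1+\epsilon_j\,(\Rz_0f)*h_1+\sum_{i=0}^q(\Rz_if)*S_{ij}h_1.$$
The functions $X_jh_1$ and $S_{ij}h_1$ belong to $\Hs$ by Lemma \ref{l:atoms}(c). So \eqref{module} yields
\begin{equation}\label{main}
\big\|\Rz_jf-X_jU_1f-\epsilon_j\,(\Rz_0f)*h_1\big\|_{\Hs}\lesssim\|f\|_{\HR},\qquad0\le j\le q.
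\end{equation}
Combining this with Lemma \ref{l:local}, we obtain in both cases (E) and (S)
\begin{equation}\label{general}
\|\Rz_jf\|_{\Hs}\lesssim\|f\|_{\hl}+\|f\|_{\HR},\qquad1\le j\le q.
\end{equation}
Since $H^1$ is embedded in both $\hl$ and $\HR$, the first assertion of the theorem follows.

\bigskip

\noindent{\bf Step 3.} Another consequence of \eqref{main} is that $\|\nabla U_1f\|_1\lesssim\|f\|_{\HR}$. In view of \eqref{general}, it remains to show that in case (E)
\begin{equation}\label{localchar}
\|f\|_{\hl}\lesssim\|f\|_1+\|\nabla U_1f\|_1.
\end{equation}
Since $\sum_k|\psi_k(g)-\psi_k(y)|\lesssim d(g,y)$, it follows from \eqref{grad} that
$$\sum_k\|\nabla U_1(\psi_kf)-\psi_k\nabla U_1f\|_1\lesssim\|f\|_1\int_0^1\big\|\,|\cdot|\,\nabla h_t\big\|_1\,\frac{\mathrm dt}{\sqrt t}\lesssim\|f\|_1.$$
By left invariance, we may therefore assume that $f$ is supported in $B_1$.

Let $\mathcal L=\Delta+QX_0$ be the positive Laplace--Beltrami operator of $G$. The main theorem of \cite{MeVe} applies to complete noncompact Riemannian manifolds with positive injectivity radius and Ricci curvature bounded below, and thus to $G$. For large $\kappa$, it gives
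\begin{equation}\label{MV}
\|\phi\|_{\hl(\lambda)}\lesssim\|\phi\|_{L^1(\lambda)}+\|\nabla(\kappa+\mathcal L)^{-1/2}\phi\|_{L^1(\lambda)},
\end{equation}
where $\hl(\lambda)$ is defined like $\hl$ with $\lambda$ in place of $\rho$. We take $\phi=\delta^{-1/2}f$. Since $\mathcal L\,\delta^{-1/2}=\delta^{-1/2}(\Delta+Q^2/4)$, we have
$$(\kappa+\mathcal L)^{-1/2}\phi=\delta^{-1/2}Jf,\qquad J=\frac1{\sqrt\pi}\int_0^\infty e^{-(\kappa+Q^2/4)t}\,e^{-t\Delta}\,\frac{\mathrm dt}{\sqrt t}.$$
The operator $J$ is bounded on $L^1$, and so is $\nabla(J-U_1)$ by \eqref{grad}. On $B_2$ we have $\delta\sim1$. If $\kappa$ is large, \eqref{gauss} gives
$$\int_{G\setminus B_2}\delta^{1/2}\big(|Jf|+|\nabla Jf|\big)\di\rho\lesssim\|f\|_1.$$
So the right-hand side of \eqref{MV} is controlled by that of \eqref{localchar}.

Finally, $f=\zeta\phi$ for a fixed $\zeta\in C_c^\infty(G)$. Let $A$ be an atom of $\hl(\lambda)$ associated with a ball $B$ of radius $r\le1$. Then $\|\zeta A\|_2\lesssim\rho(B)^{-1/2}$ and $|\int\zeta A\di\rho|\lesssim r$. Telescoping over the successive doubles of $B$ shows that $\|\chi_B/\rho(B)\|_{\hl}\lesssim\log(2/r)$. Hence $\|\zeta A\|_{\hl}\lesssim1+r\log(2/r)\lesssim1$. This proves \eqref{localchar} and Theorem \ref{t:hor}.

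\section{Proof of Theorem \ref{t:ver}}\label{s:ver}

Set
$$w(s)=\frac{\omega(s)}{\max(1,s)}\qquad\text{and}\qquad\Omega(s)=\int_0^sw(s')\di s'.$$
Then $w$ is nonincreasing and $w\le1$. So $\Omega$ is concave, and $\Omega(s)\ge\omega(s)$ for $s\ge1$. By Fubini's theorem,
\begin{equation}\label{Omega}
\Omega(r)\le r\int_r^\infty\frac{\Omega(s)}{s^2}\di s=1+\omega^*(r)\sim\omega^*(r),\qquad r\ge1.
\end{equation}
Steps 1 and 2 give the upper bound, and Steps 3--5 the lower bound.

\bigskip

\noindent{\bf Step 1.} We claim that if $F$ and $\nabla F$ are integrable, then
\begin{equation}\label{interp}
\|(X_0F)*h_1\|_{\Hw}\lesssim\Omega(s)\big(\|\nabla F\|_1+s^{-1}\|F\|_1\big),\qquad s\ge1.
\end{equation}
Take smooth functions $\beta$ and $\gamma$ with integral $1$, supported in $\{|x|_N\le1\}$ and $[-3,-1]$ respectively. Let $\eta_s(x,u)=\beta(x)\,s^{-1}\gamma(u/s)$. Lemma \ref{l:atoms} shows that $h_1-\eta_1\in\Hs$, and that $\|\eta_s-\eta_{s'}\|_{\Hw}\lesssim\omega(s)$ for $1\le s\le s'\le2s$. Thus
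\begin{equation}\label{chain}
\|h_1-\eta_s\|_{\Hw}\lesssim\sum_{1\le2^k\le s}\omega(2^k)\lesssim\Omega(s).
\end{equation}
From \eqref{key} with $j=0$ and $\eta=\eta_s$, we get
$$(X_0F)*h_1=(X_0F)*(h_1-\eta_s)+F*\partial_u\eta_s-\sum_{i=0}^q(X_iF)*S_{i0}\eta_s.$$
The functions $s\,\partial_u\eta_s$ and $S_{i0}\eta_s$ are supported in $P_s$ and have integral $0$. They are $O(1/s)$, because the coefficients of $S_{i0}$ do not depend on $u$. So their norms in $\Hw$ are $O(\omega(s))$. Now \eqref{interp} follows from \eqref{module} and \eqref{chain}.

\bigskip

\noindent{\bf Step 2.} Let $A$ be an atom of parameter at most $r$. By \eqref{main} and Lemmas \ref{l:heat} and \ref{l:local},
$$\|\Rz_0A-(\Rz_0A)*h_1\|_{\Hs}\lesssim1.$$
To estimate $(\Rz_0A)*h_1$, write
$$\Rz_0A=X_0U_{r^2}A+\frac1{\sqrt\pi}\int_{r^2}^\infty X_0e^{-t\Delta}A\,\frac{\mathrm dt}{\sqrt t}.$$
We apply \eqref{interp} to $U_{r^2}A$ with $s=r$, noting that $\|U_{r^2}A\|_1\lesssim r$, and to $e^{-t\Delta}A$ with $s=\sqrt t$. Lemma \ref{l:heat} and \eqref{Omega} then give
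$$\|\Rz_0A\|_{\Hw}\lesssim\Omega(r)+\int_{r^2}^\infty\Omega(\sqrt t)\,\frac r{t^{3/2}}\di t\lesssim\omega^*(r).$$

\bigskip

\noindent{\bf Step 3.} We pass to a problem on the line. Let $x_1$ be the exponential coordinate on $N$ corresponding to $Y_1$. It is a homomorphism from $N$ to $\RR$, and $|x_1|\le|x|_N$. For $f\in L^1+\mathcal V$ and $\tau\in\RR$, put
$$\hat f(\xi,u)=\int_Nf(x,u)\,e^{-i\xi x_1}\di x,\qquad f^\tau(v)=\hat f(e^{-\tau},\tau+v).$$
A change of variables gives $(f(\cdot\,y))^\tau=\sigma(y)f^\tau$, where
$$\sigma(x,u)\varphi(v)=\exp(ie^vx_1)\,\varphi(v+u).$$
This formula defines a unitary representation of $G$ on $L^2(\RR)$. It takes $X_0$ to $\partial_v$, $X_1$ to $ie^v$, and the other $X_j$ to $0$. So it takes $\Delta$ to
$$\mathcal H=-\partial_v^2+e^{2v},$$
and $(e^{-t\Delta}f)^\tau=e^{-t\mathcal H}f^\tau$ whenever $f\in L^1$ and $f^\tau\in L^2(\RR)$.

Since $\|\varphi'\|^2+\|e^v\varphi\|^2=\|\mathcal H^{1/2}\varphi\|^2$, the operators $\partial_v\mathcal H^{-1/2}$ and $e^v\mathcal H^{-1/2}$ are contractions on $L^2(\RR)$. We let $T\to\infty$ in $(X_jU_Tf)^\tau$, using \eqref{tail} and the spectral theorem. For $f\in\HR$ with $f^\tau\in L^2(\RR)$, this gives
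\begin{equation}\label{transfer}
(\Rz_0f)^\tau=\partial_v\mathcal H^{-1/2}f^\tau,\qquad(\Rz_1f)^\tau=ie^v\,\mathcal H^{-1/2}f^\tau.
\end{equation}

For $s>0$, the equation $(\mathcal H+s^2)\varphi=0$ is solved by the modified Bessel functions $I_s(e^v)$ and $K_s(e^v)$. They decay at $-\infty$ and $+\infty$ respectively, and their Wronskian has absolute value $1$. Hence $\mathcal H^{-1/2}=\frac2\pi\int_0^\infty(\mathcal H+s^2)^{-1}\di s$ has the positive symmetric kernel
\begin{equation}\label{kernel}
k(v,v')=\frac2\pi\int_0^\infty K_s(e^v)\,I_s(e^{v'})\di s,\qquad v'<v.
\end{equation}
The power series of $I_s$ shows that
\begin{equation}\label{I}
I_s(e^{v-l})\le e^{-sl}I_s(e^v)\quad(l\ge0),\qquad I_s(e^v)\gtrsim e^{sv}\quad(0\le s\le1).
\end{equation}
From $K_s(a)=\int_0^\infty e^{-a\cosh\theta}\cosh(s\theta)\di\theta$, we get for $a>0$
\begin{equation}\label{K}
K_s(a)\ge K_0(a),\qquad-aK_s'(a)\ge a\int_0^\infty e^{-a\cosh\theta}\sinh\theta\di\theta=e^{-a}.
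\end{equation}

\bigskip

\noindent{\bf Step 4.} For $r\ge1$, consider the atom
\begin{equation}\label{Ar}
A_r(x,u)=\rho(P_r)^{-1}\,\chi_{\{|x|_N\le1\}}\,\big(\chi_{[-2r,-r]}(u)-\chi_{[-3r,-2r)}(u)\big).
\end{equation}
Let $\tau\ge0$ and $R=r+\tau$. Then
$$A_r^\tau=\frac{c_\tau}{2r}\big(\chi_{[-R-r,-R]}-\chi_{[-R-2r,-R-r)}\big),$$
where $c_\tau$ is the mean of $\exp(-ie^{-\tau}x_1)$ over $\{|x|_N\le1\}$. By symmetry $c_\tau$ is real, and $\cos1\le c_\tau\le1$. For $v>-R$, formulas \eqref{transfer} and \eqref{kernel} give
$$-(\Rz_0A_r)^\tau(v)=\frac{c_\tau}\pi\int_0^\infty\big(-e^vK_s'(e^v)\big)\,\mu(s)\di s,$$
where
$$\mu(s)=\frac1r\int_{-R-r}^{-R}\big(I_s(e^{v'})-I_s(e^{v'-r})\big)\di v'.$$
By \eqref{I} and \eqref{K} the integrand is nonnegative, so that the differentiation under the integral sign is justified by Tonelli's theorem. For $1/(2R)\le s\le1/R$, \eqref{I} gives $\mu(s)\gtrsim1-e^{-sr}\gtrsim r/R$. Using \eqref{K} again, we conclude that
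\begin{equation}\label{sign}
-(\Rz_0A_r)^\tau(v)\ge c\,\frac r{(r+\tau)^2}\,\chi_{\{v<0\}}\qquad\text{for }\tau\ge0\text{ and a.e. }v>-r-\tau.
\end{equation}

\bigskip

\noindent{\bf Step 5.} For $f\in L^1$, define
$$\Lambda(f)=\int_0^\infty\bigg|\int_{-(r+\tau)/2}^0w(-v)\,f^\tau(v)\di v\bigg|\di\tau.$$
From \eqref{sign}, the concavity of $\Omega$ and \eqref{Omega}, we get
$$\Lambda(\Rz_0A_r)\gtrsim\int_0^\infty\frac r{(r+\tau)^2}\,\Omega\Big(\frac{r+\tau}2\Big)\di\tau\gtrsim\omega^*(r).$$
It thus suffices to prove that $\Lambda(f)\lesssim\|f\|_{\Hw}$, uniformly in $r$. The inner integral in $\Lambda(f)$ equals
\begin{equation}\label{inner}
\int_GW(\tau,u)\exp(-ie^{-\tau}x_1)\,f(x,u)\di\rho,\qquad W(\tau,u)=w(\tau-u)\,\chi_{\{u<\tau<2u+r\}}.
\end{equation}
For each $\tau$ this is a bounded functional on $L^1$, so $\Lambda$ is countably subadditive. We need only show that $\Lambda(A)\lesssim\omega(p)$ for an atom $A$ of any parameter $p$.

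Let $\bar p=\max(1,p)$. For suitable $z\in N$ and $\ell\in\RR$, the atom is supported in
$$\{|z^{-1}x|_N\le Ce^\ell\}\times[\ell-3\bar p,\ell-\bar p],$$
and $\|A\|_2\lesssim(p\,e^{Q\ell})^{-1/2}$ if $p\ge1$.

Consider first $\tau<\ell$. If $p<1$, then \eqref{inner} is at most $1$ in modulus and vanishes for $\tau<\ell-3$. If $p\ge1$, we use the Cauchy--Schwarz inequality and Plancherel's theorem. The sections $x_1=\mathrm{const}$ of the ball in $N$ have measure $O(e^{(Q-1)\ell})$, and so
\begin{align*}
\int_{-\infty}^\ell|\hat A(e^{-\tau},u)|\di\tau&=\int_{e^{-\ell}}^\infty|\hat A(\xi,u)|\,\frac{\mathrm d\xi}\xi\\
&\le e^{\ell/2}\,\|\hat A(\cdot,u)\|_{L^2(\RR)}\lesssim e^{Q\ell/2}\,\|A(\cdot,u)\|_{L^2(N)}.
\end{align*}
The integral of the last expression in $u$ is $O(1)$, and $0\le W\le1$. In both cases, the range $\tau<\ell$ contributes $O(1)$ to $\Lambda(A)$.

For $\tau>\ell$ we use the cancellation of $A$. From the kernel in \eqref{inner} we subtract its value at $(z,u_1)$, where $u_1=\ell-\bar p$. On the support of $A$ we have $\tau-u\ge\tau-u_1\ge\bar p$. So the difference is at most
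$$C\,w(\bar p)\,e^{\ell-\tau}+\big(w(\tau-u_1)-w(\tau-u)\big)+w(\bar p)\,\chi_{\{2u+r\le\tau<2u_1+r\}}$$
in modulus. Since $0\le u_1-u\le2\bar p$ and $w$ is nonincreasing, the integral of each term over $\tau>\ell$ is at most $C\bar p\,w(\bar p)=C\omega(p)$. Hence $\Lambda(A)\lesssim\omega(p)$, and Theorem \ref{t:ver} is proved.

\section{Proofs of Theorem \ref{t:riesz} and Corollary \ref{cor}}\label{s:riesz}

The upper bound in Theorem \ref{t:riesz} follows from Theorem \ref{t:ver} and Lemma \ref{l:heat}. For the lower bound, let
$$\Phi(v')=\int_0^1k(v,v')\di v.$$
This function is positive. It belongs to $L^2(\RR)$, being the image of $e^{-v}\chi_{[0,1]}$ under the adjoint of $e^v\mathcal H^{-1/2}$. We claim that
\begin{equation}\label{Phi}
\Phi(v')\sim1/|v'|,\qquad v'\le-1.
\end{equation}
The lower estimate follows from \eqref{I} and \eqref{K} if we keep only $s\le1/|v'|$ in \eqref{kernel}. For the upper estimate, we use $K_s(e^v)I_s(e^{v'})\le e^{sv'}K_s(1)I_s(1)$. The product $K_s(1)I_s(1)$ is bounded on $[0,\infty)$, since it is continuous and at most $1/(2s)$, by comparison with the resolvent of $-\partial_v^2$.

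Let $b=\Rz_0A_r$, which is in $H^1$ by Theorem \ref{t:ver}, and let $0\le\tau\le r$. By \eqref{transfer}, $b^\tau$ is real and $\|b^\tau\|_{L^2(\RR)}\le\|A_r^\tau\|_{L^2(\RR)}\le r^{-1/2}$. We apply \eqref{transfer} to $b$, and then use \eqref{sign} and \eqref{Phi}:
\begin{align*}
\int_0^1|(\Rz_1b)^\tau(v)|\di v&\ge-\int_{\RR}b^\tau(v)\,\Phi(v)\di v\\
&\ge\frac cr\int_{-r}^{-1}\frac{\mathrm dv}{|v|}-\|b^\tau\|_{L^2(\RR)}\,\|\Phi\|_{L^2(-\infty,-r)}\ge\frac{c\log r-C}r.
\end{align*}
Since $|(\Rz_1b)^\tau(v)|\le\int_N|\Rz_1b(x,\tau+v)|\di x$, integration over $0\le\tau\le r$ gives
$$\|\Rz_1\Rz_0A_r\|_1\ge c\log r-C.$$
The operator $\Rz_1\Rz_0$ is continuous from $H^1$ into the space of distributions. By the closed graph theorem, there is therefore some $f\in H^1$ with $\Rz_1\Rz_0f\notin L^1$. This proves Theorem \ref{t:riesz}.

\smallskip

Part (i) of Corollary \ref{cor} follows from Theorems \ref{t:hor} and \ref{t:riesz} and the inclusion $H^1\subset\HR$. Part (ii) follows from Theorem \ref{t:ver}, because an atom of parameter at most $r$ has norm at most $\tilde\omega(r)$ in $H^1_{\tilde\omega}$, and $\Rz_0$ acts term by term on atomic decompositions. For (iii), take $\omega(r)=\max(1,r)^{1/2}$. The operator $\Rz_{j_k}$ maps $H^1$ boundedly into $\Hs\subset\Hw$, and all of $\Rz_0,\dots,\Rz_q$ are bounded on $\Hw$, by Theorem \ref{t:hor} and part (ii).

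\begin{thebibliography}{MeVe}

\bibitem[BL]{BL} M. Bernardelli, J. Liu, \emph{Calder\'on--Zygmund theory and endpoint results for Riesz transforms on Damek--Ricci spaces}, arXiv:2611.36081.

\bibitem[CMM]{CMM} A. Carbonaro, G. Mauceri, S. Meda, \emph{$H^1$ and $BMO$ for certain locally doubling metric measure spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 543--582.

\bibitem[ER]{ER} A. F. M. ter Elst, D. W. Robinson, \emph{Weighted subcoercive operators on Lie groups}, J. Funct. Anal. 157 (1998), 88--163.

\bibitem[HS]{HS} W. Hebisch, T. Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. 245 (2003), 37--61.

\bibitem[L]{L} J. Liu, \emph{Endpoint behaviour of vertical and horizontal Riesz transforms for the flow Laplacian on homogeneous trees}, arXiv:2611.24683.

\bibitem[LM]{LM} J. Liu, A. Martini, \emph{Riesz transforms for the distinguished Laplacian on Damek--Ricci spaces and operator-valued multivariate spectral multipliers}, arXiv:2602.02062.

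\bibitem[Ma]{Ma} A. Martini, \emph{Riesz transforms on $ax+b$ groups}, J. Geom. Anal. 33 (2023), no. 7, 53 pp.

\bibitem[MOV]{MOV} A. Martini, A. Ottazzi, M. Vallarino, \emph{Spectral multipliers for sub-Laplacians on solvable extensions of stratified groups}, J. Anal. Math. 136 (2018), 357--397.

\bibitem[MP]{MP} A. Martini, P. Plewa, \emph{$L^p$-boundedness of Riesz transforms on solvable extensions of Carnot groups}, arXiv:2409.13233.

\bibitem[MaVa]{MaVa} A. Martini, M. Vallarino, \emph{Riesz transforms on solvable extensions of stratified groups}, Studia Math. 259 (2021), 175--200; arXiv:1804.04510.

\bibitem[MeVe]{MeVe} S. Meda, G. Veronelli, \emph{Local Riesz transform and local Hardy spaces on Riemannian manifolds with bounded geometry}, J. Geom. Anal. 32 (2022), Paper No. 55.

\bibitem[SV1]{SV1} P. Sj\"ogren, M. Vallarino, \emph{Boundedness from $H^1$ to $L^1$ of Riesz transforms on a Lie group of exponential growth}, Ann. Inst. Fourier 58 (2008), 1117--1151.

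\bibitem[SV2]{SV2} P. Sj\"ogren, M. Vallarino, \emph{Hardy spaces and Riesz transforms on a Lie group of exponential growth}, Proc. Edinb. Math. Soc. 68 (2025), 731--762; arXiv:2406.08032.

\bibitem[V]{V} M. Vallarino, \emph{Spaces $H^1$ and $BMO$ on $ax+b$-groups}, Collect. Math. 60 (2009), 277--295.

\end{thebibliography}

\end{document}
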